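\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\bf\Large Information Design in Cheap Talk: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lyu and Suen give a finite algorithm for the best equilibrium payoff of a sender who chooses an experiment in public but reports its result by cheap talk. The state is binary, actions are finite, and the sender's preferences are arbitrary. We give a short, self-contained proof that the algorithm is correct. One chord reduces the game to two boundary beliefs. One chain of inequalities then shows both that four candidate responses suffice and that the algorithm may discard the experiments it does. Ties need no separate treatment, and the only tool is that an affine function which changes sign has exactly one zero.

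\medskip
\noindent\textit{Keywords}: cheap talk, information design, double randomization, greatest element

\medskip
\noindent\textit{JEL Classification}: D82, D83
\end{abstract}

\section{Introduction}

In \citet{CS} an expert's words bind him to nothing, while in \citet{KG} he can fix in advance what his audience will learn. Many advisers fall between these cases. A consultant's client may know which study was run and still have to take the consultant's word for its findings. \citet{LS} analyze this situation with two states and finitely many actions. Their main result, Theorem~1, is that a particular finite search finds the sender's optimal experiment and payoff, however his preferences depend on the state.

The search runs over pairs of posterior beliefs. It first tries pure responses by the receiver, then randomization at one belief, and then randomization at both, discarding pairs along the way. The original proof reduces the game in two stages, using Carath\'eodory's theorem and Blackwell's theorem. It then perturbs an optimal response in three claims and a symmetric fourth. These are subdivided by which incentive constraints bind, where the sender is indifferent, and whether slopes coincide. A further argument justifies the discarding.

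This paper proves the same theorem without that classification. Rather than examine an optimum, we ask why the sender's favorite response fails. Suppose that the low type would lie under it, although some other response is incentive compatible. Then the low type's gain from lying must rise with the receiver's weight on the action that the high type favors. This sign lets us move up to the line on which the low type is indifferent, and then along that line until we reach its end or the high type is indifferent too. The two possible stopping points are the algorithm's one-sided and double randomizations. The end of the line is an upper bound even when it is not incentive compatible, which justifies the discarding.

Section~\ref{s:model} sets out the game. Section~\ref{s:design} contains the reduction, the lemma just described, and the theorem, whose remaining proof takes two paragraphs in the Appendix. Section~\ref{s:discussion} explains why the sign matters.

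\medskip
\textbf{\emph{Related literature.}}
The theorem, the algorithm and its candidates belong to \citet{LS}, and theirs is the only earlier proof we know. We also take three ideas from them: averaging incentive constraints over the types who send a message, moving posteriors outward to boundary beliefs, and bounding double randomization by one-sided randomization. We use none of their results. The contribution here is Lemma~\ref{l:main}, which replaces both their case analysis and their discarding argument, together with a direct form of the reduction.

The chord in the reduction is the familiar device of concavification \citep{KG}. Lemma~\ref{l:main} is in the spirit of the theory of polyhedra with a least element \citep{CV}. It resembles the method of \citet{Ch} for linear complementarity problems, which starts at a corner and turns violated constraints into equations. No result of that literature is needed.

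\citet{LR} show how randomization by the receiver makes a sender with state-independent preferences credible. Among algorithmic studies, \citet{BTXZ} treat cheap talk with a fully informed sender, and \citet{AGT} optimize the sender's information when there are many states and two actions.

\section{The Model}\label{s:model}

The state is $0$ or $1$. A belief $\mu$ is the probability of state $1$, and the common prior is $\mu_0$. The receiver has a finite action set $A$. Write $u_S(\alpha,\mu)$ for the sender's expected utility from a pure or mixed action $\alpha$. It is affine in $\mu$ and otherwise unrestricted. The receiver also maximizes expected utility, and $A_R(\mu)$ is her set of pure best responses. Let
\[
\overline v(\mu)=\max_{a\in A_R(\mu)}u_S(a,\mu).
\]

The sender publicly chooses a \emph{random posterior}, that is, a finitely supported distribution of beliefs with mean $\mu_0$. He alone sees its realization, which we call his type. He sends a message from a finite set with at least two elements, and the receiver acts. In a perfect Bayesian equilibrium, each type sends only messages that are optimal for him, and the receiver best responds to beliefs that obey Bayes' rule on path. Let $W^*(\mu_0)$ be the supremum of the sender's expected payoff over all random posteriors and all equilibria. The payoff $\overline v(\mu_0)$ is always attainable by learning nothing.

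As in \citet{LS}, each action is assumed to be the receiver's only best response at some belief. The actions therefore divide $[0,1]$ into nondegenerate closed intervals with disjoint interiors. The endpoints of these intervals are the \emph{boundary beliefs}. The receiver has two best responses at a boundary belief in $(0,1)$ and one at every other belief. Fix $a_0\in A_R(\mu_0)$ with $u_S(a_0,\mu_0)=\overline v(\mu_0)$, and let $[\mu_{-1},\mu_1]$ be its interval.

\section{Optimal Information Design}\label{s:design}

A \emph{pair} $(l,r)$ consists of boundary beliefs $l\le\mu_{-1}$ and $r\ge\mu_1$. For $b\in\{l,r\}$, write $A_R(b)=\{\overline a_b,\underline a_b\}$ with $u_S(\overline a_b,b)\ge u_S(\underline a_b,b)$. Ties may be broken in any fixed way, and $\overline a_b=\underline a_b$ if $b\in\{0,1\}$.

A \emph{profile} for this pair is a point $(x,y)\in[0,1]^2$, where $x$ is the probability of $\overline a_l$ after the report $l$ and $y$ is the probability of $\overline a_r$ after the report $r$. The two reports give type $\mu$ the payoffs
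\begin{align*}
f_x(\mu)&=x\,u_S(\overline a_l,\mu)+(1-x)\,u_S(\underline a_l,\mu),\\
g_y(\mu)&=y\,u_S(\overline a_r,\mu)+(1-y)\,u_S(\underline a_r,\mu).
\end{align*}
We use these formulas for all real $x$ and $y$. By the choice of labels,
\begin{equation}\label{mono}
f_x(l)\text{ is nondecreasing in }x,\qquad g_y(r)\text{ is nondecreasing in }y.
\end{equation}
A profile is \emph{incentive compatible} (IC) if\footnote{\citet{LS} test instead whether the slope of the chord from $(l,f_x(l))$ to $(r,g_y(r))$ is at least that of $f_x$ and at most that of $g_y$. Multiplied by $r-l$, their test reads $f_x(r)-f_x(l)\le g_y(r)-f_x(l)\le g_y(r)-g_y(l)$, which is (R) and (L).}
\begin{align}
f_x(l)&\ge g_y(l),\tag{L}\\
g_y(r)&\ge f_x(r).\tag{R}
\end{align}
Its \emph{value} is
\[
W(x,y)=\frac{r-\mu_0}{r-l}\,f_x(l)+\frac{\mu_0-l}{r-l}\,g_y(r).
\]
We order profiles coordinatewise. By \eqref{mono}, a higher profile has a weakly higher value.

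\begin{proposition}\label{p:reduce}
The value of an IC profile for $(l,r)$ is an equilibrium payoff under the random posterior concentrated on $\{l,r\}$. Conversely, every equilibrium payoff is at most the value of some IC profile.
\end{proposition}

\begin{proof}
For the first part, let the two types send different messages. The receiver follows the profile and reads any unused message as the report $r$. By (L) and (R) this is an equilibrium. (If $\mu_0\in\{l,r\}$ there is just one type, and she plays the response prescribed for it after every message.)

Now take any equilibrium, with payoff $U$. For each on-path message $m$, let $q_m$ be the receiver's posterior, and let $h_m(\mu)$ be the payoff of type $\mu$ from sending $m$. The functions $h_m$ are affine, and $q_m$ is the mean of the types who send $m$. Averaging over those types gives, for all on-path $m$ and $n$,
\begin{equation}\label{avg}
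h_m(q_m)\ge h_n(q_m),\qquad U=\mathbb E[h_m(q_m)],\qquad \mu_0=\mathbb E[q_m].
\end{equation}
If every $q_m$ equals $\mu_0$, then $U\le\overline v(\mu_0)$. This is the value of the IC profile for $(\mu_{-1},\mu_1)$ that plays $a_0$ after both reports.

Otherwise, choose messages with the lowest and highest posteriors, $q^-<\mu_0<q^+$, and call their payoff functions $f$ and $g$. Round $q^-$ down to the nearest boundary belief $l$, and round $q^+$ up to the nearest boundary belief $r$. The receiver's responses to the two messages remain optimal at $l$ and $r$, so they form a profile for $(l,r)$. By \eqref{avg}, the affine function $g-f$ is nonpositive at $q^-$ and nonnegative at $q^+$. It is therefore nonpositive at $l$ and nonnegative at $r$, so the profile is IC.

Let $C$ be the affine function with $C(l)=f(l)$ and $C(r)=g(r)$. By (L) and (R), it is at least $f$ and $g$ at both ends of $[l,r]$, and hence throughout. By \eqref{avg}, every $h_m$ is then at most $C$ at $q^-$ and at $q^+$, and hence at $q_m$. Thus $U\le\mathbb E[C(q_m)]=C(\mu_0)$, the value of the profile.
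\end{proof}

The algorithm considers four \emph{candidates} for each pair.

\medskip
\textbf{\emph{Pure strategy (PP).}} This is the profile $(1,1)$.

\textbf{\emph{One-sided randomization (PM or MP).}} PM is the point $(1,y)$ at which (L) holds with equality. MP is the point $(x,1)$ at which (R) does.

\textbf{\emph{Double randomization (MM).}} This is the point at which both (L) and (R) hold with equality.
\medskip

Call a candidate \emph{regular} if its defining equations have exactly one real solution and that solution lies in $[0,1]^2$. PP is always regular.

\begin{lemma}\label{l:main}
Fix a pair for which $(x_0,y_0)$ is IC and PP is not. Then one of PM and MP is regular and at least $(x_0,y_0)$. If that candidate is not IC, then MM is regular, IC, and at least $(x_0,y_0)$.
\end{lemma}

\begin{proof}
Exchanging $(l,x,f)$ with $(r,y,g)$ exchanges (L) with (R), and PM with MP. We may therefore suppose that PP violates (L). Using (L) at $(x_0,y_0)$, then \eqref{mono}, and then this violation,
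\begin{equation}\label{chain}
g_{y_0}(l)\le f_{x_0}(l)\le f_1(l)<g_1(l).
\end{equation}
Since $y_0\le1$, the affine function $y\mapsto g_y(l)$ has positive slope. So (L) holds with equality exactly on a line $y=\phi(x)$, and \eqref{chain} becomes
\[
y_0\le\phi(x_0)\le\phi(1)<1.
\]
Hence PM is $(1,\phi(1))$, which is regular and at least $(x_0,y_0)$.

Along this line the slack in (R) is the affine function $e(x)=g_{\phi(x)}(r)-f_x(r)$. By \eqref{mono},
\[
e(x_0)\ge g_{y_0}(r)-f_{x_0}(r)\ge0.
\]
If PM is not IC, then $e(1)<0$. In that case $e$ has exactly one real zero $x^*$, and $x_0\le x^*<1$. Hence MM is $(x^*,\phi(x^*))$. It lies on the segment from $(x_0,\phi(x_0))$ to $(1,\phi(1))$, so it is regular and at least $(x_0,y_0)$. It is IC because both constraints hold with equality.
\end{proof}

Every step of the algorithm uses the same operation. To \emph{scan} a set $S$ of pairs with one kind of candidate, rank those candidates from highest value to lowest and test them in turn until one is IC. The scan returns the value $w$ of that candidate, together with the set of pairs in $S$ whose candidate has value strictly above $w$. If no candidate is IC, it returns $\overline v(\mu_0)$ and $S$.

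Candidates that are not regular may be omitted, selected or ranked by any convention, provided that a scan accepts only an IC profile, at its true value. This covers the conventions of \citet{LS}.

\medskip
\textbf{\emph{Algorithm 1}} \citep{LS}\textbf{\emph{:}}\footnote{The fallback clause of step 2(b) in the original prints ``IC-PM'' where ``IC-MP'' is evidently intended.}
\begin{enumerate}
\item Scan all pairs with PP, obtaining $W^1$ and $S_1$.
\item Scan $S_1$ with PM, obtaining $W^{(a)}$ and $S^{(a)}$. Scan $S_1$ with MP, obtaining $W^{(b)}$ and $S^{(b)}$. Put $W^2=\max\{W^{(a)},W^{(b)}\}$ and $S_2=S^{(a)}\cup S^{(b)}$.
\item Scan $S_2$ with MM, obtaining $W^3$.
\item Output $\widehat W=\max\{W^1,W^2,W^3\}$ and the random posterior on the pair that produced it. If $\widehat W$ is the fallback value of a scan, output the uninformative one.
\end{enumerate}

\begin{theorem}[Lyu and Suen]\label{t:main}
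For every prior, $\widehat W=W^*(\mu_0)$. The sender attains this payoff in an equilibrium under the random posterior that Algorithm 1 outputs.
\end{theorem}

The proof, in the Appendix, follows one pair through the three steps.

\section{Discussion}\label{s:discussion}

Which candidate Lemma~\ref{l:main} arrives at does not depend on $(x_0,y_0)$. So every pair with an IC profile has a \emph{greatest} IC profile, and it is a regular candidate. This explains why the best response rule for a pair does not vary with the prior. It also shows that the theorem needs neither the tie-breaking rule for $\overline a_b$ nor the selection rule for multiple MM solutions in \citet{LS}.

The positive slope obtained from \eqref{chain} also fills a small gap. To justify the restriction to $S_2$, \citet{LS} argue that an incentive compatible MM is worth no more than PM or MP. Their comparison of mixing weights requires $g_y(l)$ to increase in $y$, which need not hold. Take $l=1/4$, $\mu_0=1/2$ and $r=3/4$, with four distinct actions and the following payoffs:
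\[
\begin{array}{c|rrrr}
 &\overline a_l&\underline a_l&\overline a_r&\underline a_r\\ \hline
u_S(\cdot,l)&2&-4&-1&2\\
u_S(\cdot,r)&-1&2&2&-4
\end{array}
\]
Here (L) is $2x+y\ge2$, (R) is $x+2y\ge2$, and $W(x,y)=3(x+y)-4$. MM is $(2/3,2/3)$ and has value $0$. PM and MP are $(1,0)$ and $(0,1)$, and each has value $-1$. The algorithm is unharmed, because PP is IC in this example. Lemma~\ref{l:main} shows that this is always the reason: once PP fails, one of the two one-sided candidates is an upper bound.

\appendix
\section*{Appendix}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
Each scan returns either $\overline v(\mu_0)$ or the value of an IC profile. By Proposition~\ref{p:reduce}, $\widehat W$ is therefore an equilibrium payoff under the random posterior that is output. No scan returns more than $\widehat W$, so the definition of a scan gives the following fact:
\begin{itemize}
\item[$(*)$] If a pair enters a scan with a regular candidate of value above $\widehat W$, then that candidate is not IC, and the pair belongs to the set returned.
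\end{itemize}

Suppose some equilibrium pays more than $\widehat W$. By Proposition~\ref{p:reduce}, some pair has an IC profile $z$ of value above $\widehat W$. Every profile at least $z$ then has value above $\widehat W$ as well. PP is at least $z$, so by $(*)$ it is not IC and the pair lies in $S_1$. By Lemma~\ref{l:main}, one of PM and MP is regular and at least $z$. By $(*)$, that candidate is not IC and the pair lies in $S_2$. By Lemma~\ref{l:main} again, MM is regular, IC, and at least $z$. This contradicts $(*)$ for the last scan.
\end{proof}

\end{document}
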